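# Sharp homogenization rates for random resistive membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing proved, without a rate, that a conductor containing smooth, separated, randomly deformed resistive membranes homogenizes in dimensions 2 and 3. We extend this to all dimensions and to membranes of arbitrary geometry, assuming only finite mean resistance per unit volume. For media generated by independent variables, we prove that the error in the Dirichlet problem is $O(\varepsilon)$ for $d\ge3$ and $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ for $d=2$. Both rates are sharp. For $d=2,3$ they require no geometric assumption on the membranes.

## 1. Introduction

Let $\Gamma\subset\mathbb R^d$, $d\geq 2$, be a random family of membranes with resistance $\mathfrak r>0$. We study
$$
\begin{cases}
-\nabla\cdot A(x/\varepsilon)\nabla u_\varepsilon=f&\text{in }D\setminus\varepsilon\Gamma,\\
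[\nu\cdot A\nabla u_\varepsilon]=0,\quad [u_\varepsilon]=\varepsilon\,\mathfrak r\,\nu\cdot A\nabla u_\varepsilon&\text{on }\varepsilon\Gamma,\\
u_\varepsilon=0&\text{on }\partial D.
\end{cases}\tag{1.1}
$$

**Previous results.** Monsurrò [Mo] treated the periodic case. Jing [J], extending [AGGJS], proved almost sure $L^2$ convergence for $d=2,3$. He assumes symmetric $C^1$ coefficients and separated closed $C^2$ membranes, deformed from a periodic array by a $C^2$ random diffeomorphism of the type introduced in [BLL]. Hummel [Hu] and Heida [He] homogenized stationary polycrystals, the latter with nonlinear contact laws. These results for random membranes are qualitative, and I know of no published convergence rate for them.

Without membranes, optimal rates are known for uniformly elliptic coefficients [GO, GNO, AKM, FN]. Quantitative results also cover log-normal coefficients [CGQ], perforated and high-contrast media [BCCV], and degenerate coefficients with $A^{-1}\in L^q$, $q>d/2$ [BK]. The coarse-grained theory of [AK, AKL] gives a small algebraic rate for very general coefficient fields.

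**What is new.**

1. Theorem 1 removes the restrictions on dimension, symmetry, smoothness, separation and topology in [J].
2. Theorem 2 gives the rates stated in the abstract. It covers Jing's model with finite-range deformations and Poisson–Voronoi polycrystals, in every dimension. For $d=2,3$, the membranes may cross, touch, accumulate or have free edges.
3. Theorem 3 gives matching lower bounds, including the logarithm.

For $d\ge4$ our rate requires a local Poincaré inequality with a random constant. For $d=3$ without that inequality, the error is measured in $L^{3/2}$.

**Methods.** We use the sensitivity method of [GO, GNO], closed by hole-filling and Meyers estimates as in [FN, CGQ]. Two new difficulties arise. Resampling the medium changes the energy space, and finite-energy functions need not lie in $L^2_{\rm loc}$. We handle both with cutoffs adapted to the medium. The choice of good slices for these cutoffs is inspired by [BS].

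## 2. Setting and results

Write $Q_z=z+[-\frac12,\frac12)^d$ and $U_z=z+(-1,1)^d$. The mean of $u$ on $U$ is $(u)_U$. We identify a sequence on $\mathbb Z^d$ with a function that is constant on each $Q_z$. The symbol $\|\cdot\|_q$ denotes the $L^q(\Omega)$ norm, and $S_x$ denotes translation by $x$. Fix $L\ge2\sqrt d$.

A **medium** is a pair $M=(m,a)$. Here $m\ge dx$ is a Radon measure, and $a$ is a Borel matrix field with $\xi\cdot a\xi\ge\lambda|\xi|^2$ and $|a|\le1/\lambda$. Let $X(U)$ consist of the $u\in L^1_{\rm loc}(U)$ whose distributional gradient is $Du=(\nabla_mu)\,m$ with $\nabla_mu\in L^2(U,m)$. Put
$$
\mathcal E(u;U)=\int_U|\nabla_mu|^2dm,\qquad
\mathcal B(u,v)=\int\nabla_mv\cdot a\nabla_mu\,dm .
$$

For any countably rectifiable $\Gamma$, take
$$
m=dx+\mathfrak r\,\mathcal H^{d-1}|_\Gamma,\qquad a=A\text{ off }\Gamma,\qquad a=\mathrm{Id}\text{ on }\Gamma .
$$
Then $\mathcal B(u,v)=\int\nabla v\cdot A\nabla u+\int_\Gamma\mathfrak r^{-1}[u][v]$, which is the form of (1.1) at $\varepsilon=1$.

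Let $\theta=dx/dm\le1$. We use the following facts.

* $|Du|(U)^2\le m(U)\,\mathcal E(u;U)$.
* $H^1\subset X$, with $\nabla_mu=\theta\nabla u$. For Lipschitz $\eta$, $\nabla_m(\eta u)=\eta\nabla_mu+\theta u\nabla\eta$.
* If $T\in C^1$ and $0\le T'\le1$, then $\nabla_mT(u)=t\,\nabla_mu$, where $t\in[0,1]$ is the mean of $T'$ between the one-sided values of $u$ [AFP, Theorem 3.96]. In particular, truncations converge in energy.

**The Dirichlet problem.** Let $m_\varepsilon(U)=\varepsilon^dm(U/\varepsilon)$ and $a_\varepsilon=a(\cdot/\varepsilon)$. As in [J], membranes near $\partial D$ may be deleted. Thus let $\tilde m_\varepsilon$ be any measure with $dx\le\tilde m_\varepsilon\le m_\varepsilon$ that equals $m_\varepsilon$ on $\{x\in D:\operatorname{dist}(x,\partial D)>L\varepsilon\}$. Let $\mathcal E_\varepsilon,\mathcal B_\varepsilon$ be the forms of $(\tilde m_\varepsilon,a_\varepsilon)$. Note that $\mathcal E_\varepsilon$ dominates the energy defined by $m_\varepsilon$.

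Let $X_0$ be the space of finite-energy functions on $\mathbb R^d$ that vanish outside $D$. We solve
$$
u_\varepsilon\in X_0,\qquad \mathcal B_\varepsilon(u_\varepsilon,v)=\int_Dfv\quad\text{for all }v\in X_0 .
$$
Given a constant matrix $\bar a$, let $u_0\in H^1_0(D)$ solve $-\nabla\cdot\bar a\nabla u_0=f$.

We consider two cases.

**(A)** $d\in\{2,3\}$, $p=d/(d-1)$, and $P_z=m(B_L(z))$. Nothing else is assumed.

**(B)** $d\ge2$, $p=2$, and the numbers $P_z\ge m(B_L(z))$ satisfy
$$
\int_{U_z}|u-(u)_{U_z}|^2\le P_z\,\mathcal E(u;B_L(z))\quad\text{for all }u\in X(B_L(z)).
$$

**Theorem 1.** *Let $\mathbb Z^d$ act ergodically on $\Omega$, preserving probability. Let $\Phi$ be a uniformly bi-Lipschitz random bijection of $\mathbb R^d$ with stationary gradient; $\Phi=\mathrm{Id}$ is allowed. Suppose that $y\mapsto S_{\Phi(y)}M$ is $\mathbb Z^d$-stationary and $\mathbb E\,m(\Phi(Q_0))<\infty$. Put $p=d/(d-1)$.*

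*There is a deterministic coercive matrix $\bar a$ such that, almost surely, for all bounded Lipschitz $D$ and all $f\in L^{p'}(D)$,*
$$
u_\varepsilon\to u_0\text{ in }L^p(D),\qquad
a_\varepsilon\nabla_{\tilde m_\varepsilon}u_\varepsilon\rightharpoonup\bar a\nabla u_0\text{ in }L^2(D).
$$
*If (B) holds with $\sup_zP_z<\infty$, one may take $p=2$.*

For rates we make the following assumption.

**(I)** $\omega=(\omega_z)_{z\in\mathbb Z^d}$ is i.i.d. and $M(S_z\omega)=S_zM(\omega)$. Let $\omega^z$ be $\omega$ with $\omega_z$ resampled. Then $M(\omega^z)=M(\omega)$ outside $B_{R_z}(z)$, for stationary random radii $R_z$. The number $P_z$ is a fixed measurable function of $(S_zM)|_{B_L}$. Both $P_0$ and $R_0$ have moments of all orders.

We write $K_q$ for any bound of the form $(Cq\|P_0+R_0\|_{Cq})^C$, where $C$ depends only on $d,\lambda,L,D$ and $\mathbb EP_0^d$. Put
$$
\mu=\sqrt{\log(1/\varepsilon)}\ \text{ if }d=2,\qquad \mu=1\ \text{ if }d\ge3 .
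$$

**Theorem 2.** *Assume (I), and either (A) or (B). Let $D$ be bounded, and convex or $C^{1,1}$. For deterministic $f\in L^{p'}(D)$, $\varepsilon\le1/3$ and $q\ge1$,*
$$
\big\|\,\|u_\varepsilon-u_0\|_{L^p(D)}\big\|_q\le K_q\,\varepsilon\mu\,\|f\|_{L^{p'}(D)}.\tag{2.1}
$$
*The two-scale expansion $U_\varepsilon$ of Section 7 satisfies $\|\mathcal E_\varepsilon(u_\varepsilon-U_\varepsilon)\|_q\le K_q\,\varepsilon\mu\|f\|_{L^{p'}}^2$.*

If $P_0$ and $R_0$ have stretched exponential tails, then $K_q$ is polynomial in $q$, so the normalized errors have stretched exponential tails too.

**Theorem 3.** *(a) In Theorem 2, suppose that with positive probability there is a closed cell, meaning a bounded set $V$ with $|V|>0$ and $1_V\in X(\mathbb R^d)$. Then for every $f\ne0$,*
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\,\mathbb E\|u_\varepsilon-u_0\|_{L^1(D)}>0 .$$

*(b) For $d=2$ there are a medium, a domain and a smooth $f$ satisfying the hypotheses of Theorem 2 such that $\mathbb E\|u_\varepsilon-u_0\|_{L^2(D)}^2\ge c\,\varepsilon^2\log(1/\varepsilon)$ for small $\varepsilon$.*

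**Corollary 4.** *Let $d\ge2$ and $\mathfrak r=1$.*

*(a) (Jing's model.) Let $Y^-\Subset(0,1)^d$ be a Lipschitz domain, and let $\tilde A$ be periodic, measurable and uniformly elliptic. With $\Phi$ as in Theorem 1, let $\Gamma=\Phi(\partial Y^-+\mathbb Z^d)$ and $A=\tilde A\circ\Phi^{-1}$. Then Theorem 1 holds with $p=2$.*

*Suppose also that $\omega$ is i.i.d., that $\Phi(0)$ is bounded, and that for every $\omega$ the field $\nabla\Phi(z+\cdot)|_{Q_0}$ is a fixed function of $(\omega_{z+y})_{|y|\le L}$. Then (2.1) holds with $p=2$.*

*(b) Estimate (2.1) holds with $p=2$ when $A=\mathrm{Id}$ and $\Gamma$ is the union of the faces of a Poisson–Voronoi tessellation.*

*In both cases $K_q$ is polynomial in $q$.*

All solutions below are measurable in $\omega$. Indeed, our spaces are cut out of weighted $L^2$ spaces by countably many linear constraints involving fixed test functions. Gram–Schmidt gives measurable projections, and the Lax–Milgram solution is the limit of a contraction iteration.

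## 3. Local inequalities

Fix an even $\zeta\in C_c^\infty(U_0)$ with $\zeta\ge0$ and $\sum_z\zeta(\cdot-z)=1$. Write $u^\flat=\zeta*u$.

**Lemma 5.** *Assume (A) or (B). Increase $L$, and replace $P_z$ by a constant times the sum of the $P_y$ over a fixed neighbourhood of $z$. Then there is a Lipschitz partition of unity $(\pi_z)$, with $\operatorname{supp}\pi_z\subset\overline U_z$ and $W:=\sum_z|\nabla\pi_z|\lesssim1$, such that for all $u\in X(B_L(z))$,*
$$
\sup_{Q_z}|\nabla u^\flat|^2+\|u-u^\flat\|_{L^p(Q_z)}^2+\|W(u-u^\flat)\|_{L^2(Q_z)}^2\le P_z\,\mathcal E(u;B_L(z)).\tag{3.1}
$$

*Proof.* We first find cutoffs $0\le\eta_z\le1$, equal to 1 on $Q_z$ and supported in $\overline U_z$, with $|\nabla\eta_z|\lesssim1$ and
$$
\|u-(u)_{U_z}\|_{L^p(U_z)}^2+\int|\nabla\eta_z|^2|u-(u)_{U_z}|^2\lesssim P_z\,\mathcal E(u;B_L(z)).\tag{3.2}
$$
In case (B) any cutoff works. In case (A), the Sobolev–Poincaré inequality in $BV$ bounds the first term. This also settles $d=2$.

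Let $d=3$, $U=U_0$ and $S=(-1,1)^2$. Push the measures $m|_U$ and $\mathcal E(u;\cdot)|_U$ forward by the coordinate $x_i$. Let $m_i(t)$ and $e_i(t)$ be the densities of their absolutely continuous parts. For every interval $J$, the slices $u_t=u|_{x_i=t}$ satisfy
$$\int_J|Du_t|(S)\,dt\le|Du|(U\cap\{x_i\in J\}).$$
Cauchy–Schwarz and differentiation give $|Du_t|(S)^2\le m_i(t)e_i(t)$ for a.e. $t$. Moreover $|(u_t)_S-(u)_U|\lesssim|Du|(U)$. Since $BV(S)\subset L^2(S)$,
$$
\int_S|u_t-(u)_U|^2\lesssim m_i(t)e_i(t)+m(U)\,\mathcal E(u;U).
$$
The set $G_i=\{m_i\le4m(U)\}$ does not depend on $u$, and its complement has measure at most $1/4$. Choose a one-dimensional cutoff $\psi_i$, equal to 1 on $[-\frac12,\frac12]$ and 0 outside $(-1,1)$, with $|\psi_i'|\le4\cdot1_{G_i}$. Integrating over $G_i$ shows that $\eta_0=\prod_i\psi_i(x_i)$ satisfies (3.2).

Now enumerate $\mathbb Z^d$ and put $\pi_z=\eta_z\prod_{y<z}(1-\eta_y)$. Then $\sum\pi_z=1$ and $W\lesssim\sum|\nabla\eta_z|$. On $U_z$, the $BV$ Poincaré inequality gives
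$$|\nabla u^\flat|+|u^\flat-(u)_{U_z}|\lesssim|Du|\big(z+(-2,2)^d\big).$$
Together with (3.2), this proves (3.1). ∎

From now on $L$ and $P_z$ are those of Lemma 5. This preserves (I).

## 4. Correctors and proof of Theorem 1

### 4.1 Correctors

For $\kappa\in(0,1]$ put $\mathcal E_\kappa(u;U)=\mathcal E(u;U)+\kappa\int_Uu^2$ and $\mathcal B_\kappa(u,v)=\mathcal B(u,v)+\kappa\int uv$. For data $G=(G_1,G_0)$ put
$$
\langle G,v\rangle=\int G_1\cdot\nabla_mv\,dm+\sqrt\kappa\int G_0v\,dx,\qquad
\|G\|_U^2=\int_U|G_1|^2dm+\int_UG_0^2\,dx .
$$
If $\|G\|<\infty$, the equation $\mathcal B_\kappa(u,\cdot)=\langle G,\cdot\rangle$ has a unique solution in $X(\mathbb R^d)\cap L^2$. Test it with $\psi^2u$, where $\psi$ is bounded and $|\nabla\psi|\le c\sqrt\kappa\,\psi$. This gives
$$
\int\psi^2\,d\mathcal E_\kappa(u;\cdot)\lesssim\|\psi G\|^2 .\tag{4.1}
$$
In particular, compactly supported data give exponentially decaying solutions.

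Let $|\xi|=1$ and $G^\xi=(-\theta a\xi,0)$, so that $\|G^\xi\|_U^2\lesssim|U|$. Summing the solutions with data $G^\xi1_{Q_z}$ gives a function $\phi_\kappa$ with
$$
\mathcal B_\kappa(\phi_\kappa,\cdot)=\langle G^\xi,\cdot\rangle,\qquad
\sup_z\mathcal E_\kappa(\phi_\kappa;Q_z)\le C(\kappa).\tag{4.2}
$$
The constant is deterministic, and exponentially decaying test functions are allowed. By (4.1), $\phi_\kappa$ does not depend on the choice of partition. The construction therefore commutes with rigid motions.

Suppose now that $M$ is stationary and ergodic under $\mathbb Z^d$ or $\mathbb R^d$, with $\bar m=\mathbb E\,m(Q_0)<\infty$. Let $j_\kappa=a(\theta\xi+\nabla_m\phi_\kappa)$. Then
$$
\mathbb E\,\mathcal E_\kappa(\phi_\kappa;Q_0)\lesssim1,\qquad
\mathbb E\phi_\kappa^\flat\equiv0,\qquad
\mathbb E\int_{Q_0}\nabla_m\phi_\kappa\cdot j_\kappa\,dm\le0 .\tag{4.3}
$$
The first bound is the expectation of (4.1) with $\psi=e^{-c\sqrt\kappa|x|}$. For the other two, test with translates of $\zeta$ and with $\zeta\phi_\kappa$. The terms containing $\nabla\zeta$ have mean zero because $\sum_z\nabla\zeta(\cdot-z)=0$.

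By weak compactness and Mazur's lemma, there are convex combinations of the $\nabla_m\phi_\kappa$, with $\kappa\to0$, that converge in $L^2(\Omega\times Q_0,dm\,d\mathbb P)$. We use the same combinations for all basis vectors $\xi$ and extend linearly. Along a subsequence they converge almost surely in $L^2_{\rm loc}(m)$, while the corresponding combinations of $\kappa\phi_\kappa$ tend to 0 in $L^2_{\rm loc}$.

The limit is $\nabla_m\phi_\xi$ for some $\phi_\xi\in X_{\rm loc}$, and $\mathbb E\,D\phi_\xi(Q_0)=0$. Put
$$
w_\xi=\xi\cdot x+\phi_\xi,\qquad j_\xi=a\nabla_mw_\xi,\qquad \bar a\xi=\mathbb E\int_{Q_0}j_\xi\,dx .
$$
Then
$$
\mathcal B(w_\xi,v)=0\quad\text{for all compactly supported }v\in X(\mathbb R^d).\tag{4.4}
$$
This follows from (4.2) for bounded $v$, and by truncation in general. By (4.3), convexity and Cauchy–Schwarz,
$$\xi\cdot\bar a\xi\ge\lambda\,\mathbb E\,\mathcal E(w_\xi;Q_0)\ge\lambda|\xi|^2/\bar m .$$

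The ergodic theorem and $BV$ compactness give, almost surely and for suitable constants $c_\varepsilon$,
$$
\begin{gathered}
m_\varepsilon\overset*\rightharpoonup\bar m\,dx,\qquad
j_\xi(\cdot/\varepsilon)\rightharpoonup\bar a\xi\ \text{ in }L^2_{\rm loc},\\
w_\xi^\varepsilon:=\varepsilon w_\xi(\cdot/\varepsilon)-c_\varepsilon\to\xi\cdot x\ \text{ in }L^1_{\rm loc}.
\end{gathered}\tag{4.5}
$$
Call a medium *regular* if it admits functions $w_\xi$ satisfying (4.4) and (4.5). Translates of a regular medium are regular, with the same $\bar a$.

### 4.2 Proof of Theorem 1

*Step 1: $M$ is almost surely regular.* Define a probability law on media by
$$
\mathbb Q(F)=\frac{\mathbb E\int_{\Phi(Q_0)}F(S_xM)\,dx}{\mathbb E|\Phi(Q_0)|}.
$$
For bounded $F$, apply the ergodic theorem to $F(S_{\Phi(y)}M)\,|\det\nabla\Phi(y)|$. It shows that the average of $F(S_xM)$ over $\Phi(nQ_0)$ tends almost surely to $\mathbb Q(F)$. A fixed translation changes $\Phi(nQ_0)$ by a set of volume $O(n^{d-1})$, so $\mathbb Q$ is $\mathbb R^d$-stationary. If $F$ is an invariant indicator, then $\mathbb Q(F)=F(M)\in\{0,1\}$, so $\mathbb Q$ is ergodic. Its mean mass is finite because $\mathbb E\,m(\Phi(Q_0))<\infty$.

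Hence $\mathbb Q$-almost every medium is regular. So almost surely some translate of $M$ is regular, and therefore $M$ is.

*Step 2: compactness.* Fix a regular medium. On $X_0$ we have $\|v\|_{L^p}^2\lesssim\mathcal E_\varepsilon(v)$, uniformly for small $\varepsilon$. For $p=d/(d-1)$ this is the $BV$ Sobolev inequality. For $p=2$ and bounded $P_z$, it follows from (3.1) and Friedrichs' inequality for the mollified function.

Thus $u_\varepsilon$ has bounded energy and is bounded in $BV$. Along a subsequence, $u_\varepsilon\to u$ in $L^1$, and the fluxes converge weakly in $L^2(D)$ to some $j$ with $-\nabla\cdot j=f$. For $g\in C_c(\mathbb R^d)^d$,
$$\Big|\int g\cdot dDu_\varepsilon\Big|^2\lesssim\int|g|^2dm_\varepsilon\to\bar m\int|g|^2 .$$
Hence $u\in H^1(\mathbb R^d)$, and so $u\in H^1_0(D)$.

Test the equation with $T_k(u_\varepsilon)$, where $0\le T_k'\le1$, $T_k=0$ on $[-k,k]$ and $|T_k(t)-t|\le2k$. This gives $\|T_k(u_\varepsilon)\|_{L^p}\lesssim\|f1_{|u_\varepsilon|>k}\|_{L^{p'}}$. The right side tends to 0 uniformly in $\varepsilon$ as $k\to\infty$. Hence $u_\varepsilon\to u$ in $L^p$.

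*Step 3: identification.* We use Minty's trick with a truncation. Let $T=\arctan$ and $0\le\eta\in C_c^\infty(D)$. Test the equation for $u_\varepsilon-w_\xi^\varepsilon$ with $\eta T(u_\varepsilon-w^\varepsilon_\xi)$, and drop the nonnegative energy term. Since $T$ is bounded, we can pass to the limit:
$$
\begin{aligned}
0&\le\int f\eta\,T(u-\xi\cdot x)-\int T(u-\xi\cdot x)\,\nabla\eta\cdot(j-\bar a\xi)\\
&=\int\eta\,T'(u-\xi\cdot x)\,(\nabla u-\xi)\cdot(j-\bar a\xi).
\end{aligned}
$$
So at almost every point, $(\nabla u-\xi)\cdot(j-\bar a\xi)\ge0$ for all rational $\xi$, and hence for all $\xi$. Letting $\xi$ approach $\nabla u$ from every direction gives $j=\bar a\nabla u$. Thus $u=u_0$, and the whole family converges. ∎

## 5. Large-scale estimates

Sections 5–7 assume the hypotheses of Theorem 2. Constants do not depend on $\kappa$. We use the moment Efron–Stein inequality [BBLM]: with $F^z=F(\omega^z)$ and $q\ge1$,
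$$
\|F-\mathbb EF\|_{2q}^2\le Cq\,\Big\|\sum_z|F^z-F|^2\Big\|_q .\tag{5.1}
$$
It extends to countably many variables by conditioning and martingale convergence.

**Lemma 6.** *There is a $\frac18$-Lipschitz random function $\rho\ge100L$ with $\|\rho(x)\|_q\le K_q$, such that $(P^d)_{B_r(x)}\lesssim1$ whenever $r\ge\rho(x)$.*

*Proof.* Let $F_r$ be the average of $P_y^d$ over $y\in B_r\cap\mathbb Z^d$. Resampling $\omega_z$ changes $P_y$ only if $|y-z|\le R_z+L$. Therefore
$$\|F_r^z-F_r\|_q\le K_q\,r^{-d}\sum_{y\in B_r}(1+|y-z|)^{-d-1}.$$
By (5.1), $\|F_r-\mathbb EP_0^d\|_q\le K_qr^{-d/2}$.

Let $\rho_0(0)$ be the least dyadic $r_0\ge1$ such that $F_r\le1+\mathbb EP_0^d$ for all dyadic $r\ge r_0$. Define $\rho_0(z)$ by translation. Markov's inequality and a union bound give $\|\rho_0(z)\|_q\le K_q$. Put
$$\rho(x)=100L+\sup_z\big(\rho_0(z)-|x-z|/8\big)_+ .$$
Another union bound gives its moments. ∎

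Put $\gamma=d/(d+1)$ and $e_z(u)=\mathcal E_\kappa(u;B_L(z))$.

**Lemma 7.** *Let $r\ge\rho(x)$, with all balls centred at $x$. Put $\mathcal A=B_{4r}\setminus B_r$ and $\mathcal A'=\{z:B_L(z)\subset\mathcal A\}$. There is a cutoff $\eta$, equal to 1 on $B_r$ and supported in $B_{4r}$, with $|\nabla\eta|\lesssim W/r$, such that every $u$ with $\mathcal E_\kappa(u;\mathcal A)<\infty$ admits a constant $c_u$ with*
$$
\int|\nabla\eta|^2|u-c_u|^2+\kappa c_u^2r^d
\lesssim r^d\Big(r^{-d}\sum_{z\in\mathcal A'}e_z(u)^\gamma\Big)^{1/\gamma}
\lesssim\mathcal E_\kappa(u;\mathcal A).\tag{5.2}
$$

*Proof.* Let $\eta=\sum_z\psi(z)\pi_z$, where $\psi$ is a standard cutoff of $B_{2r}$ in $B_{3r}$. Then $\nabla\eta$ is supported in $\mathcal A''=B_{7r/2}\setminus B_{3r/2}$. Let $c_u=(u^\flat)_{\mathcal A''}$.

Apply (3.1) to $u-u^\flat$. To $u^\flat$, apply the Sobolev–Poincaré inequality on $\mathcal A''$ with exponent $2d/(d+2)$. With sequence norms taken over $\mathcal A'$,
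$$
\int_{\mathcal A''}W^2|u-c_u|^2\lesssim\|Pe\|_{\ell^1}+\|Pe\|_{\ell^{d/(d+2)}}
\lesssim\|P\|_{\ell^d}\|e\|_{\ell^\gamma}\lesssim r\|e\|_{\ell^\gamma}.
$$
Since $d/\gamma=d+1$, this bounds the first term of (5.2). The rest follows from Jensen's inequality and the bound $\sqrt\kappa\,|u^\flat|\lesssim e_z^{1/2}$ on $Q_z$. ∎

Suppose $\mathcal B_\kappa(u,\cdot)=\langle G,\cdot\rangle$, or that $u$ solves the adjoint equation. Testing with $\eta^2(u-c)$ gives, for every constant $c$,
$$
\mathcal E_\kappa(u;B_r)\lesssim\int|\nabla\eta|^2|u-c|^2+\kappa c^2r^d+\|G\|_{B_{4r}}^2 .\tag{5.3}
$$
Take $c=c_u$ and fill the hole. For some $\alpha\in(0,1]$ we obtain
$$\mathcal E_\kappa(u;B_r)\le4^{-\alpha}\mathcal E_\kappa(u;B_{4r})+\|G\|_{B_{4r}}^2 .$$
Iterating gives, for $\rho(x)\le r\le t$,
$$
\mathcal E_\kappa(u;B_r)\lesssim(r/t)^\alpha\,\mathcal E_\kappa(u;B_t)\quad\text{if }G=0\text{ in }B_t,\tag{5.4}
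$$
$$
\mathcal E_\kappa(\phi_\kappa;B_r)\lesssim(r/t)^\alpha\big(\mathcal E_\kappa(\phi_\kappa;B_t)+t^d\big).\tag{5.5}
$$

For $F\ge0$ put $F_\rho(y)=(F)_{B_{\rho(y)}(y)}$. Since $\rho$ is $\frac18$-Lipschitz, Fubini's theorem gives, for $r\ge\rho(x)$,
$$
\int_{B_r(x)}F_\rho\lesssim\int_{B_{3r}(x)}F,\qquad\int_{B_r(x)}F\lesssim\int_{B_{3r}(x)}F_\rho .\tag{5.6}
$$

**Lemma 8.** *There is $s\in(1,2]$ with the following property. Let $G$ vanish outside $B_R(0)$, where $R\ge\rho(0)$. Let $v\in X\cap L^2$ solve $\mathcal B_\kappa(\cdot,v)=\langle G,\cdot\rangle$, and put $h=e(v)_\rho$. Then*
$$
\int h^s\lesssim\sum_z\|G\|_{Q_z}^{2s},\qquad
\int_{|x|>t}h\lesssim\min\{1,(R/t)^\alpha\}\,\|G\|^2 .
$$

*Proof.* Let $\mathcal M$ be the maximal operator, and let $e_G=\|G\|_{Q_z}^2$ on $Q_z$. By the Lipschitz property of $\rho$ and (5.6),
$$\mathcal Mh(x)\lesssim\sup_{r\ge\rho(x)}(e)_{B_r(x)} .$$
Now (5.3), (5.2), (5.6) and the bound $(e^\gamma)_\rho\le h^\gamma$ give
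$$\mathcal Mh\lesssim(\mathcal M(h^\gamma))^{1/\gamma}+\mathcal Me_G .$$

We conclude with the maximal-function proof of Gehring's lemma (see [I]). We have $h\in L^1\cap L^\infty$. By the Calderón–Zygmund decomposition, the dyadic maximal function of $h$ exceeds $t$ on a set of measure at least $2^{-d}t^{-1}\int_{h>t}h$. Integrating in $t$ gives $\int(\mathcal Mh)^s\gtrsim(s-1)^{-1}\int h^s$. The norm of $\mathcal M$ on $L^{s/\gamma}$ is bounded uniformly for $s\in[1,2]$. Therefore
$$\frac1{s-1}\int h^s\le C\int h^s+C_s\int e_G^s .$$
Taking $s$ close to 1 proves the first claim.

For $t\ge R$, let $G'=1_{B_t^c}(\nabla_mv,\sqrt\kappa\,v)$ and solve $\mathcal B_\kappa(u,\cdot)=\langle G',\cdot\rangle$. By (5.4),
$$\|G'\|^2=\mathcal B_\kappa(u,v)=\langle G,u\rangle\lesssim\|G\|\,(R/t)^{\alpha/2}\|G'\| .$$
So $\mathcal E_\kappa(v;B_t^c)\lesssim(R/t)^\alpha\|G\|^2$. If $|x|>t\ge8R$, then $\rho(x)\le|x|/4$, and hence $\int_{|x|>t}h\lesssim\mathcal E_\kappa(v;B_{t/2}^c)$. For $t\le8R$, use $\int h\lesssim\|G\|^2$. ∎

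## 6. Optimal corrector bounds

Fix $|\xi|=1$, and write $\phi=\phi_\kappa$, $j=j_\kappa$. Fix $\tau>0$ so small that
$$(d-\alpha)(1+2\tau)\le d(1-2\tau).$$
Put $\mathcal N_q=\|1+\mathcal E_\kappa(\phi;Q_0)\|_{(1+\tau)q}$. This is finite by (4.2).

**Proposition 9.** *Let $g=(g_0,g_1,g_2)$ be deterministic, with $|g|\le\sum_{k\geq0}c_k1_{B_{2^k}(x_0)}$ for a finite sum. Put*
$$F=\int g_1\cdot dD\phi+\int g_2\cdot j\,dx+\sqrt\kappa\int g_0\phi\,dx .$$
*Then, for $q$ larger than a constant,*
$$\|F-\mathbb EF\|_{2q}^2\le K_q\,\mathcal N_q\sum_kc_k^22^{kd}.$$

*Proof.* By stationarity, after enlarging the balls, we may assume $x_0=0$. With $G=(g_1+\theta a^Tg_2,\,g_0)$,
$$F=\langle G,\phi\rangle+\int g_2\cdot\theta a\xi\,dx .$$
Let $v$ and $h$ be as in Lemma 8 for this $G$.

*Step 1: resampling.* Fix $z$, and let primes denote objects associated with $\omega^z$. Put $r=r_z=R_z+\rho(z)+\rho'(z)$, and take $\eta$ from Lemma 7, centred at $z$. The two media agree outside $B_r=B_r(z)$, so (5.2) applies to functions from either energy space. Define
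$$\hat u=u-\eta(u-c_u).$$
This function is constant on $B_r$, so it belongs locally to *both* energy spaces. The difference $u-\hat u$ is supported in $B_{4r}$. In the medium of $u$, its energy is at most $C\mathcal E_\kappa(u;B_{4r})$.

On hatted functions, the primed and unprimed forms and data coincide. In particular (4.2) gives $\mathcal B_\kappa(\phi,\hat v)=\mathcal B'_\kappa(\phi',\hat v)$. Hence
$$
\langle G,\hat\phi'-\phi\rangle=\mathcal B_\kappa(\hat\phi'-\phi,v)
=\mathcal B_\kappa(\hat\phi'-\phi,v-\hat v)+\mathcal B'_\kappa(\hat\phi'-\phi',\hat v).
$$
These pairings are justified by (4.2) and the exponential decay of $v$. Also,
$$
F'-F=\langle G',\phi'-\hat\phi'\rangle'+\langle G,\hat\phi'-\phi\rangle+\int_{B_r}g_2\cdot(\theta'a'-\theta a)\xi\,dx .
$$
Every term is now an integral over $B_{4r}$. Since $m(B_{4r})+m'(B_{4r})\lesssim r^d$,
$$
|F'-F|^2\lesssim\big(r^d+\mathcal E_\kappa(\phi;B_{4r})+\mathcal E'_\kappa(\phi';B_{4r})\big)\Big(\mathcal E_\kappa(v;B_{4r})+r^d\sup_{B_{4r}}|g|^2\Big).
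$$

Put $H(x)=h(x)+\sup_{B_1(x)}|g|^2$. By (5.6), the last factor is at most $Cr^d\int_{B_{15r}}H$. Therefore
$$\sum_z|F^z-F|^2\lesssim\int HY,$$
where
$$
Y(x)=\sum_{z,y}r_z^d\,1_{\{|x-z|\le15r_z,\ |y-z|\le5r_z\}}\big(1+\mathcal E_\kappa(\phi;Q_y)+\mathcal E^z_\kappa(\phi^z;Q_y)\big).
$$
The field $Y$ does not depend on $g$. Bound the indicator by
$$(Cr_z)^{2d+2}(1+|x-z|)^{-d-1}(1+|y-z|)^{-d-1}.$$
Since $\omega^z$ has the law of $\omega$, Hölder's inequality gives
$$
\sup_x\|\rho(0)^{d+1}Y(x)\|_q\le K_q\,\mathcal N_q .\tag{6.1}
$$

*Step 2: one scale.* Suppose $|g|\le1_{B_R}$ with $R=2^k$. Let $A_0=B_1$ and $A_l=B_{2^l}\setminus B_{2^{l-1}}$. We have $\|G\|_{Q_z}^2\lesssim P_z$. Lemmas 6 and 8, with radius $R\rho(0)$, give
$$
\|H\|_{L^s}\lesssim\rho(0)^{d+1}R^{d/s},\qquad
\|H\|_{L^1(A_l)}\lesssim\rho(0)^{d+1}R^d\,2^{-\alpha(l-k)_+}.
$$
Choose $s_1\in(1,s)$ so close to 1 that the interpolation weight of $L^1$ is at least $1/2$ and $\beta:=d/s_1'\le\alpha/4$. Then
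$$\|H\|_{L^{s_1}(A_l)}\lesssim\rho(0)^{d+1}R^{d/s_1}2^{-2\beta(l-k)_+}.$$
Apply Hölder's inequality on $A_l$, then Minkowski's inequality and (6.1). For $q\ge s_1'$,
$$
\Big\|\int_{A_l}HY\Big\|_q\le K_q\,\mathcal N_q\,2^{kd}\,2^{-\beta|l-k|}.\tag{6.2}
$$

*Step 3: summation.* Write $g=\sum_kc_kg^k$ with $|g^k|\le1_{B_{2^k}}$. At each point, $\sqrt H$ is a seminorm in $g$. By (6.2),
$$
\Big\|\int HY\Big\|_q\le K_q\,\mathcal N_q\sum_l\Big(\sum_kc_k2^{kd/2}2^{-\beta|l-k|/2}\Big)^2 .
$$
Young's convolution inequality and (5.1) finish the proof. ∎

**Proposition 10.** $\mathcal N_q\le K_q$.

*Proof.* We may assume that $q$ is large. Let $\chi$ be a smooth radial probability density supported in $B_1$, and let $\chi_\ell=\ell^{-d}\chi(\cdot/\ell)$. For dyadic $t\ge1$ put
$$
\ell=t^{1-\tau},\qquad\phi_\ell=\chi_\ell*\phi^\flat,\qquad
V_t=\big(|\nabla\phi_\ell|^2+\kappa\phi_\ell^2\big)_{B_{4t}} .
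$$
By (4.3), $\phi_\ell$ and its gradient have mean zero. Proposition 9 therefore gives
$$\|V_t\|_q\le K_q\,\mathcal N_q\,t^{-d(1-\tau)}.$$
The variable $Z=\sup_zP_z(1+|z|)^{-\tau}$ satisfies $\|Z\|_q\le K_q$.

For $t\ge\rho(0)$, use (5.3) with $r=t$ and $c=(\phi_\ell)_{B_{4t}}$. Split
$$\phi-c=(\phi-\phi^\flat)+(\phi^\flat-\phi_\ell)+(\phi_\ell-c).$$
By (3.1), the first two parts contribute at most $Ct^{-2}\ell^2Zt^\tau\mathcal E(\phi;B_{8t})$. By Poincaré's inequality, the third part and the term $\kappa c^2t^d$ contribute at most $Ct^dV_t$. So $E(t)=t^{-d}\mathcal E_\kappa(\phi;B_t)$ satisfies
$$E(t)\le C_1(1+V_t)+C_1Zt^{-\tau}E(8t).$$

Let $t_*$ be the least dyadic number exceeding $\rho(0)+(2C_1Z)^{1/\tau}$ such that $V_t\le1$ for all dyadic $t\ge t_*$. By minimality,
$$t_*^{d(1-2\tau)}\lesssim\rho(0)^d+Z^{d/\tau}+\sum_{t\text{ dyadic}}t^{d(1-2\tau)}V_t .$$
Hence $\|t_*^{d(1-2\tau)}\|_q\le K_q\mathcal N_q$.

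The function $E$ is bounded by (4.2), so iteration gives $E(t_*)\le4C_1$. By (5.5),
$$1+\mathcal E_\kappa(\phi;Q_0)\lesssim\rho(0)^\alpha\,t_*^{d-\alpha}.$$
Hölder's inequality and the choice of $\tau$ now yield
$$\mathcal N_q\le K_q\|t_*^{d-\alpha}\|_{(1+2\tau)q}\le K_q\,\mathcal N_q^{1/(1+2\tau)}.$$
Since $\mathcal N_q$ is finite, the claim follows. ∎

These bounds pass to convex combinations and, by Fatou's lemma, to the limit $\kappa\to0$. Write $\phi_i,w_i,j_i$ for the limits with $\xi=\mathbf e_i$, and put $J_i=j_i-\bar a\mathbf e_i$. Then $\|\mathcal E(w_i;Q_z)\|_q\le K_q$. Moreover, for a compactly supported integrable kernel $\Psi$ with $|\Psi*\zeta|\le\sum_kc_k1_{B_{2^k}}$,
$$
\|\Psi*\nabla\phi_i^\flat(x)\|_q+\|\Psi*J_i^\flat(x)\|_q\le K_q\Big(\sum_kc_k^22^{kd}\Big)^{1/2}.\tag{6.3}
$$

## 7. Proof of Theorem 2

Put $N=1/\varepsilon$ and $\delta=\varepsilon\mu$, and normalize $\|f\|_{L^{p'}}=1$. Repeated indices are summed.

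**Step 1: potentials.** Let
$$\Psi(x)=\frac{x}{|\mathbb S^{d-1}|\,|x|^d}\int_{|y|>|x|}\chi_N(y)\,dy .$$
This field is supported in $\overline B_N$ and satisfies $|\nabla^n\Psi|\lesssim|x|^{1-d-n}$. Its divergence is the Dirac mass minus $\chi_N$. Define
$$\sigma_{i,kl}=\Psi_l*J_{i,k}-\Psi_k*J_{i,l},\qquad r_i=\chi_N*J_i .$$
The matrix $\sigma_i$ is skew. Since $\nabla\cdot j_i=0$,
$$
j_i=\bar a\mathbf e_i+\nabla\cdot\sigma_i+r_i,\qquad
\phi_i^\flat=\Psi_l*\partial_l\phi_i^\flat+\chi_N*\phi_i^\flat .
$$
Normalize $\phi_i$ by $\chi_N*\phi_i^\flat(0)=0$.

For the kernel $\Psi$, the sum in (6.3) is at most $C\sum_{2^k\lesssim N}2^{k(2-d)}\lesssim\mu^2$. For $\chi_N$ it is at most $CN^{-d}\le CN^{-2}$. Integrating $\chi_N*\nabla\phi_i^\flat$ along a segment then gives $\|\phi_i^\flat(x)\|_q\le K_q\mu$ for $|x|\lesssim N$.

Since $\zeta$ is even, $\|\Psi-\Psi*\zeta\|_{L^1}\lesssim1$. Also $\|\chi_N-\chi_N*\zeta\|_{L^1}\lesssim1/N$. By Minkowski's inequality, (6.3) and (3.1), for $|z|\lesssim N$ the quantity
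$$
\begin{aligned}
1&+\mathcal E(w_i;Q_z)^{1/2}+N\|r_i\|_{L^2(Q_z)}\\
&+\mu^{-1}\big(\|W\phi_i\|_{L^2(Q_z)}+\|\phi_i\|_{L^p(Q_z)}+\|\sigma_i\|_{L^2(Q_z)}\big)
\end{aligned}\tag{7.1}
$$
is bounded by a random variable whose $L^q(\Omega)$ norms are at most $K_q$. The same holds for the transposed medium $(m,a^T)$.

Fix a large constant $L'=L'(L,D)$. Put $B_z^*=B_{L'}(z)$ and $P_z^*=\sum_{y\in B_z^*}P_y$. Choose random variables $X_z$ with $\|X_z\|_q\le K_q$ that dominate $(P_z^*)^{1/2}$ times (7.1), for all $i$ and for both media.

**Step 2: the expansion.** Rescale by setting
$$O=D/\varepsilon,\quad u=Nu_\varepsilon(\varepsilon\,\cdot),\quad\bar u=Nu_0(\varepsilon\,\cdot),\quad f_N=\varepsilon f(\varepsilon\,\cdot).$$
Now $\mathcal E$, $\mathcal B$ and $\nabla_m$ refer to the rescaled measure $\tilde m$. Inequality (3.1) remains true, and it shows that $X_0\subset L^p$.

Let $C_0=10L'$ and $I=\{z:B_z^*\cap O\ne\emptyset\}$. Let $\Lambda$ and $\Lambda'$ be the sets of points of $I$ within distance $3C_0\mu$ and $4C_0\mu$ of $\partial O$, respectively. With all norms taken on $O\cap B_z^*$, put
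$$
t_z=\|\nabla\bar u\|_{L^2},\quad
n_z=t_z+N\|\nabla^2\bar u\|_{L^2}+N\|f_N\|_{L^{p'}},\quad
b_z=\delta n_z+t_z1_\Lambda(z).
$$
For $s_0=2+2/d$ we have
$$
\varepsilon^d\sum_I(1+n_z^2+t_z^{s_0})\lesssim1,\qquad
\varepsilon^d\sum_{\Lambda'}(1+t_z^{s_0})\lesssim\delta .\tag{7.2}
$$
Indeed, $p'\ge2$ and $\|u_0\|_{H^2(D)}\lesssim1$. By Sobolev embedding, $|\nabla u_0|^{s_0}$ is bounded in $W^{1,1}(D)$. Its integral over a boundary layer of width $C\delta$ is therefore $O(\delta)$.

Choose a cutoff $\psi$ with $|\nabla\psi|\lesssim1/\mu$ that vanishes where $\operatorname{dist}(\cdot,O^c)\le C_0\mu$ and equals 1 where this distance is at least $2C_0\mu$. Define
$$
\xi_z=\psi(z)(\nabla\bar u)^\flat(z),\qquad\Xi=\sum_z\xi_z\pi_z,\qquad
U=\bar u+\phi_i\Xi_i,\qquad U_\varepsilon=\varepsilon U(\cdot/\varepsilon).
$$
On the support of $\Xi$ we have $\tilde m=m$. Poincaré's inequality gives, on the cube $U_z$,
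$$
|\Xi|\lesssim t_z,\quad|\Xi-\xi_z|\lesssim b_z/\mu,\quad|\nabla\Xi|\lesssim Wb_z/\mu,\quad\|\nabla\bar u-\xi_z\|_{L^2(Q_z)}\lesssim b_z .\tag{7.3}
$$
Moreover,
$$DU=(\nabla\bar u-\Xi+\phi_i\nabla\Xi_i)\,dx+\Xi_i\,Dw_i .$$
Hence $U\in X_0$ and
$$
\mathcal E(U;Q_z)\lesssim X_z^2(b_z^2+t_z^2).\tag{7.4}
$$

**Step 3: the residual.** For $v\in X_0$ put $\tilde v=\min\{1,\operatorname{dist}(\cdot,O^c)\}\,v^\flat\in H^1_0(O)$. Since $D$ is Lipschitz, $v^\flat$ vanishes at some point within a bounded distance of each point of $\partial O$. So (3.1) gives
$$
\|\nabla\tilde v\|_{L^2(Q_z)}^2+\|v-\tilde v\|_{L^p(Q_z\cap O)}^2+\|W(v-v^\flat)\|_{L^2(Q_z)}^2\lesssim P_z^*\,\mathcal E(v;B_z^*).
$$
Testing (4.4) with $\Xi_i(v-v^\flat)$ gives
$$
\int\Xi_i\nabla_mv\cdot j_i\,dm=\int\Xi_i\nabla v^\flat\cdot j_i\,dx-\int(v-v^\flat)\nabla\Xi_i\cdot j_i\,dx .
$$
Insert the decomposition of $j_i$ in the first integral on the right, and integrate by parts using the skew symmetry of $\sigma_i$. Note that $\tilde v=v^\flat$ near $\operatorname{supp}\Xi$, and that $\int f_N\tilde v=\int\nabla\tilde v\cdot\bar a\nabla\bar u$. We obtain
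$$
\begin{aligned}
\mathcal B(U-u,v)={}&\int\nabla_mv\cdot a(\nabla\bar u-\Xi+\phi_i\nabla\Xi_i)\,dx-\int(v-v^\flat)\nabla\Xi_i\cdot j_i\,dx\\
&+\int\nabla\tilde v\cdot\big(\bar a(\Xi-\nabla\bar u)+\Xi_ir_i-\sigma_i\nabla\Xi_i\big)\,dx-\int_Of_N(v-\tilde v)\,dx .
\end{aligned}
$$
Estimating each term cube by cube with (7.1) and (7.3) gives
$$
|\mathcal B(U-u,v)|\lesssim\sum_{z\in I}X_z\,b_z\,\mathcal E(v;B_z^*)^{1/2}.\tag{7.5}
$$

**Step 4: an energy estimate uniform in $f$.** Let $k=2d+2$, so that $1/k+1/s_0=1/2$. Put
$$
\mathcal X=1+\delta^{1/2}\max_IX_z+\Big(\varepsilon^d\sum_IX_z^k\Big)^{1/k}+\Big(\frac{\varepsilon^d}\delta\sum_{\Lambda'}X_z^k\Big)^{1/k}.
$$
Then $\|\mathcal X\|_q\le K_q$. For the maximum, use $\|\max_IX_z\|_q\le K_q\varepsilon^{-d/q}$ with $q\ge4d$, together with $\delta^{1/2}\lesssim\varepsilon^{1/4}$.

By (7.2) and Hölder's inequality, $\varepsilon^d\sum X_z^2b_z^2\lesssim\delta\mathcal X^2$. Taking $v=U-u$ in (7.5) gives
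$$
\varepsilon^d\,\mathcal E(u-U)\lesssim\delta\mathcal X^2 .\tag{7.6}
$$
This is the energy estimate of Theorem 2. Combining it with (7.4) and (7.2),
$$
\varepsilon^d\,\mathcal E(u)\lesssim\mathcal X^2,\qquad
\varepsilon^d\sum_{z\in\Lambda}\mathcal E(u;B_z^*)\lesssim\delta\mathcal X^2 .\tag{7.7}
$$
The variable $\mathcal X$ does not depend on $f$. So (7.7) holds simultaneously for all normalized right-hand sides, and also for the adjoint problem.

**Step 5: duality.** We adapt the duality argument of periodic homogenization (see [Sh]). Put
$$\mathcal Y=\Big(\varepsilon^d\sum_IX_z^2n_z^2\Big)^{1/2}.$$
The $n_z$ are deterministic, so $\|\mathcal Y\|_q\le K_q$.

Let $\|g\|_{L^{p'}(D)}=1$, and let $v$ be the rescaled adjoint solution with right-hand side $g$. By (7.5), and by (7.7) applied to $v$,
$$
\Big|\int_Dg\,(u_\varepsilon-U_\varepsilon)\Big|
\lesssim\varepsilon^d\sum_IX_z(\delta n_z+t_z1_\Lambda)\,\mathcal E(v;B_z^*)^{1/2}
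\lesssim\delta\,\mathcal Y\mathcal X+\delta\,\mathcal X^2 .
$$
Take the supremum over $g$. By (7.1) and (7.3), $\|U_\varepsilon-u_0\|_{L^p}\lesssim\delta\mathcal Y$. Hence
$$
\|u_\varepsilon-u_0\|_{L^p(D)}\lesssim\delta\,\mathcal X(\mathcal X+\mathcal Y),\tag{7.8}
$$
which proves (2.1). ∎

**Remark 11.** Estimate (2.1) persists if $M$ is translated by any bounded random vector. To see this, translate $O$ and $f_N$ instead. Bound (7.8) is pathwise, and the $X_z$ are unchanged. The sets $I,\Lambda'$ and the numbers $n_z$ are dominated by the untranslated ones with a larger $L'$.

## 8. Proof of Corollary 4

**(a)** Before deformation, the membranes cut any cube made of unit cells into finitely many Lipschitz pieces. Piecewise $H^1$ functions embed compactly in $L^2$, and only constants have zero energy. The usual compactness argument therefore gives a Poincaré inequality on the cube. Bi-Lipschitz maps change volume and surface integrals by bounded factors. So (B) holds with large $L$ and constant $P_z$, and Theorem 1 applies with $p=2$.

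For the rate, let $\Phi_0=\Phi-\Phi(0)$ and $L_1=L+\sqrt d$. Changing $\omega_z$ changes $\nabla\Phi$ only in $B_{L_1}(z)$. Since $d\ge2$, it changes $\Phi_0$ by a constant outside that ball. The constant is zero if $|z|>L_1$.

Fix a constant configuration $o$. If $\omega=o$ outside a finite set, let $b(\omega)$ be the value of $\Phi_0(\cdot,\omega)-\Phi_0(\cdot,o)$ near infinity. By the previous paragraph, $b$ is bounded and depends only on $(\omega_z)_{|z|\le L_1}$. It therefore extends to all $\omega$. Put $\hat\Phi=\Phi_0-b$.

Since $\nabla\Phi_0(\cdot,o)$ is periodic, $\Phi_0(y+z,o)=\Phi_0(y,o)+Tz$ for a matrix $T$. This matrix is invertible because $\Phi_0$ is bi-Lipschitz. For $\omega=o$ outside a finite set, comparison near infinity gives
$$\hat\Phi(y+z,\omega)=\hat\Phi(y,S_z\omega)+Tz .$$
It also shows that changing $\omega_z$ changes $\hat\Phi$ only in $B_{L_1}(z)$. At a given point, these two statements involve finitely many coordinates, so they hold for all $\omega$.

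After the substitution $x=Tx'$, the medium deformed by $\hat\Phi$ therefore satisfies (I) and (B) with bounded $P_0$ and $R_0$. The medium deformed by $\Phi$ is a bounded random translate of it. Theorem 2 and Remark 11 give (2.1).

**(b)** Let $\omega_z$ be the Poisson configuration in $Q_z$. Cover $\mathbb R^d$ by finitely many narrow cones with apex 0. Let $T$ be the least radius such that each cone contains a Poisson point $y$ with $2\sqrt d<|y|\le T$. Then $\mathbb P(T>t)\lesssim e^{-ct^d}$.

Every $x$ with $|x|>2T$ is closer to one of these points than to $Q_0$. So we may take $R_0=3T$.

Let $n$ be the number of components of $B_L\setminus\Gamma$. It is at most the number of Poisson points in $B_{T+2L}$, so it has a stretched exponential tail. The cells are convex. Hence $m(B_L)\lesssim n$, and almost every line meets $\Gamma\cap U_0$ at most $n$ times.

We now use Hummel's line-crossing argument (see [HKP]). On almost every axis-parallel segment of $U_0$,
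$$(\operatorname{osc}u)^2\le(2+n)\Big(\int|\partial_iu|^2+\sum[u]^2\Big).$$
Integrate over the segments using the area formula. The variance of $u$ on $U_0$ is at most the sum of its mean variances along the coordinate directions. So (B) holds with $P_0=Cn$, and Theorem 2 applies. ∎

## 9. Proof of Theorem 3

**(a)** Put $\operatorname{osc}_zv=\inf_c\|v-c\|_{L^1(U_z)}$. We claim that the seminorm $\xi\mapsto\mathbb E\operatorname{osc}_0\phi_\xi$ is a norm. If it vanished at some $\xi\ne0$, then $Dw_\xi=\xi\,dx$ almost surely. Test (4.4) with $(\xi\cdot x)1_V$. Since $D1_V$ is singular with respect to $dx$, this gives $\int_V\theta\,\xi\cdot a\xi\,dx=0$, which is impossible.

In the notation of Section 7, on $U_z$ we have
$$u-\bar u=\phi_{\xi_z}+\phi_i(\Xi-\xi_z)_i+(u-U).$$
By (7.3) and (7.6), the last two terms contribute $O(\delta^{1/2})$ to $\varepsilon^d\sum_z\mathbb E\operatorname{osc}_z$. Therefore
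$$
\varepsilon^{-1}\mathbb E\|u_\varepsilon-u_0\|_{L^1}\ge2^{-d}\varepsilon^d\sum_z\mathbb E\operatorname{osc}_z(u-\bar u)\ge c\,\varepsilon^d\sum_z|\xi_z|-C\delta^{1/2}.
$$
The right side tends to $c\|\nabla u_0\|_{L^1}>0$.

**(b)** Let $\Gamma_z$ be the circle of radius $1/4$ centred at $z\in\mathbb Z^2$, and let $m=dx+\sum_z\mathcal H^1|_{\Gamma_z}$. Take $a=\mathrm{Id}$ off the circles and $a=\omega_z\mathrm{Id}$ on $\Gamma_z$, with the $\omega_z$ independent and uniform on $\{1,2\}$. This is (1.1) with resistances $1/\omega_z$. Let $D=(0,\pi)^2$ and $\tilde m=m$. By the symmetries of the square, $\bar a$ is scalar.

Let $f$ and $g$ have unit $L^2$ norm. Denote the rescaled solutions by $u,v$ and the homogenized solutions by $u_0,v_0$. Let $\xi_z,\xi_z'$ be the corresponding vectors of Section 7. The superscripts $z+$ and $z-$ mean that $\omega_z$ is set to 2 and 1, respectively.

For $F_g=\int_Dgu_\varepsilon$, subtracting the two equations gives
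$$
\mathbb E\big[F_g^{z+}-F_g^{z-}\big]=-\varepsilon^2c_z,\qquad
c_z=\mathbb E\int_{\Gamma_z}\nabla_mu^{z+}\cdot\nabla_mv^{z-}\,dm .
$$
Apply Bessel's inequality to the orthonormal variables $2\omega_z-3$. Since $\#I\lesssim\varepsilon^{-2}$,
$$
\operatorname{Var}F_g\ge\frac14\sum_z(\varepsilon^2c_z)^2\gtrsim\varepsilon^2\Big(\varepsilon^2\sum_z|c_z|\Big)^2 .\tag{9.1}
$$

The construction of the correctors respects the symmetries of the square. So there are numbers $\beta_-,\beta_+$ with
$$\Big(\mathbb E\int_{\Gamma_0}\nabla_mw_i^{0+}\cdot\nabla_mw_k^{0\pm}\,dm\Big)_{i,k}=\beta_\pm\,\mathrm{Id}.$$
On $\Gamma_z$ we have $\nabla_mU=\Xi_i\nabla_mw_i$. Fixing one $\omega_z$ at most doubles the expectation of a nonnegative variable. Hence (7.3) and (7.6) give
$$\varepsilon^2\sum_z\mathbb E\int_{\Gamma_z}\big|\nabla_mu^{z\pm}-\nabla_mw_{\xi_z}^{z\pm}\big|^2dm\lesssim\delta ,$$
and likewise for $v$. By Cauchy–Schwarz, $\varepsilon^2\sum_z|c_z-\beta_-\xi_z\cdot\xi_z'|\lesssim\delta^{1/2}$. With (7.3), this gives
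$$
\varepsilon^2\sum_z|c_z|\ge|\beta_-|\int_D|\nabla u_0\cdot\nabla v_0|-C\delta^{1/2},\tag{9.2}
$$
uniformly in $f$ and $g$.

We claim that $\beta_->0$. Take $g=f$, and let $\psi=u^{z+}-u^{z-}$. Then
$$0\le\mathcal B^{z-}(\psi,\psi)=-\int_{\Gamma_z}\nabla_mu^{z+}\cdot\nabla_m\psi\,dm .$$
So $c_z\ge\mathbb E\int_{\Gamma_z}|\nabla_mu^{z+}|^2dm$. Summing over $z$ and letting $\varepsilon\to0$ gives $\beta_-\ge\beta_+$.

Suppose $\beta_+=0$. Then $w_1^{0+}$ has no jump on $\Gamma_0$, and hence no normal flux there. It is thus constant inside $\Gamma_0$ and harmonic across it. By analyticity it is constant on the connected exterior of the discs, which contradicts (4.5). The claim follows.

Finally, for positive integers $k_1,k_2$, let $g_k=\frac2\pi\sin(k_1x_1)\sin(k_2x_2)$, and take $f=g_{(1,1)}$. Direct integration gives $\int_D|\nabla f\cdot\nabla g_k|^2\gtrsim|k|^2$, while $|\nabla f\cdot\nabla g_k|\lesssim|k|$. Hence $\int_D|\nabla f\cdot\nabla g_k|\gtrsim|k|$.

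For $g=g_k$ we have $v_0=g_k/(\bar a|k|^2)$, so the integral in (9.2) is at least $c/|k|$. By (9.1), $\operatorname{Var}F_{g_k}\gtrsim\varepsilon^2|k|^{-2}$ whenever $|k|\le c\,\delta^{-1/2}$. Parseval's identity gives
$$
\mathbb E\|u_\varepsilon-u_0\|_{L^2(D)}^2\ge\sum_k\operatorname{Var}F_{g_k}\gtrsim\varepsilon^2\sum_{|k|\le c\delta^{-1/2}}|k|^{-2}\gtrsim\varepsilon^2\log(1/\varepsilon).\qquad∎
$$

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[AGGJS] H. Ammari, J. Garnier, L. Giovangigli, W. Jing, J.-K. Seo, Spectroscopic imaging of a dilute cell suspension, arXiv:1310.1292.

[AK] S. Armstrong, T. Kuusi, Renormalization group and elliptic homogenization in high contrast, *Invent. Math.* 242 (2025).

[AKL] S. Armstrong, T. Kuusi, A. Loher, Homogenization at a polynomial scale in high contrast, arXiv:2609.27647.

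[AKM] S. Armstrong, T. Kuusi, J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019.

[BBLM] S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Moment inequalities for functions of independent random variables, *Ann. Probab.* 33 (2005).

[BCCV] P. Bella, M. Capoferri, M. Cherdantsev, I. Velčić, Quantitative estimates for high-contrast random media, arXiv:2502.09493.

[BK] P. Bella, M. Kniely, Regularity of random elliptic operators with degenerate coefficients and applications to stochastic homogenization, arXiv:2210.01192.

[BLL] X. Blanc, C. Le Bris, P.-L. Lions, Une variante de la théorie de l'homogénéisation stochastique des opérateurs elliptiques, *C. R. Math.* 343 (2006).

[BS] P. Bella, M. Schäffner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, *Comm. Pure Appl. Math.* 74 (2021).

[CGQ] N. Clozeau, A. Gloria, S. Qi, Quantitative homogenization for log-normal coefficients, arXiv:2403.00168.

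[FN] J. Fischer, S. Neukamm, Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems, arXiv:1908.02273.

[GNO] A. Gloria, S. Neukamm, F. Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, arXiv:1910.05530.

[GO] A. Gloria, F. Otto, Quantitative results on the corrector equation in stochastic homogenization, arXiv:1409.0801.

[He] M. Heida, Stochastic homogenization of heat transfer in polycrystals with nonlinear contact conductivities, *Appl. Anal.* 91 (2012), 1243–1264.

[HKP] M. Heida, R. Kornhuber, J. Podlesny, Fractal homogenization of multiscale interface problems, arXiv:1712.01172.

[Hu] H.-K. Hummel, *Homogenization of Periodic and Random Multidimensional Microstructures*, thesis, Freiberg, 1999.

[I] T. Iwaniec, The Gehring lemma, in *Quasiconformal Mappings and Analysis*, Springer, 1998.

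[J] W. Jing, Homogenization of randomly deformed conductivity resistant membranes, arXiv:1406.0580.

[Mo] S. Monsurrò, Homogenization of a two-component composite with interfacial thermal barrier, *Adv. Math. Sci. Appl.* 13 (2003).

[Sh] Z. Shen, Lectures on periodic homogenization of elliptic systems, arXiv:1710.11257.
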